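# Optimal uniformity testing and nearly optimal identity testing with subcube conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(\sqrt n/\varepsilon^2)$ subcube conditional queries suffice to test uniformity on $\{-1,1\}^n$. This removes every logarithmic factor from the theorem of Canonne, Chen, Kamath, Levi and Waingarten and matches the lower bound. More generally, identity to any product distribution on $[m]^n$ can be tested with the optimal $O(\sqrt{mn}/\varepsilon^2)$ queries. We also show that identity to an *arbitrary* known distribution on $[m]^n$ can be tested with $\widetilde O(\sqrt{mn}/\varepsilon^2)$ queries. The previous bound for that problem was $\widetilde O(n/\varepsilon^2)$, even for $m=2$. Both testers use two rounds of queries.

## 1. Introduction

Let $\Omega=\Sigma_1\times\dots\times\Sigma_n$, where $m_i=|\Sigma_i|\ge2$, and put
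$$D=m_1+\dots+m_n .$$
A *subcube query* to an unknown distribution $p$ on $\Omega$ fixes the values of some coordinates, possibly none. It returns an independent sample from $p$ conditioned on those values.

Given a known distribution $\nu$ and $\varepsilon\in(0,1/2]$, an *identity tester* must accept if $p=\nu$ and reject if $d_{\rm TV}(p,\nu)\ge\varepsilon$, each with probability at least $2/3$. A *two-round* tester first draws unconditional samples and then makes all its remaining queries at once. Our testers query only subcubes that contain an earlier sample, so the convention for subcubes of probability zero is irrelevant.

### Previous results

Bhattacharyya and Chakraborty [BC] gave an identity tester on $\{-1,1\}^n$ with $\widetilde O(n^2/\varepsilon^2)$ queries. Canonne, Chen, Kamath, Levi and Waingarten [CCKLW] obtained $\widetilde O(\sqrt n/\varepsilon^2)$ for uniformity. They asked for an extension to arbitrary known distributions and arbitrary product domains.

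Chen and Marcussen [CM] obtained $\widetilde O(m^{21}\sqrt n/\varepsilon^2)$ for uniformity on $[m]^n$, and asked for the correct dependence on $n,m,\varepsilon$.

For non-uniform $\nu$ on the hypercube, Blanca, Chen, Štefankovič and Vigoda [BCSV] obtained $\widetilde O(n/\varepsilon^2)$ under a balancedness assumption. They noted that it was unclear whether the sublinear tester of [CCKLW] extends even to product distributions. Adar, Fischer and Levi [AFL] obtained $\widetilde O(n/\varepsilon^2)$ for every $\nu$ on the hypercube, even when $\nu$ is also unknown.

For $\varepsilon$ below an absolute constant, uniformity testing on $[m]^n$ needs $\Omega(\sqrt{mn}/\varepsilon^2)$ samples even when $p$ is promised to be a product distribution. See [CDKS, DDK] for $m=2$ and [BGKV] in general. A subcube query to a product distribution can be simulated with one sample, so this lower bound holds in our model [BC].

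### New results

**Theorem 1.** For every product distribution $\nu$ on $\Omega$, there is a two-round identity tester that makes $O(\sqrt D/\varepsilon^2)$ subcube queries. The implied constant is absolute. The tester uses $\operatorname{poly}(D,1/\varepsilon)$ arithmetic operations.

**Theorem 2.** For every distribution $\nu$ on $\Omega$, there is a two-round identity tester that makes $(\sqrt D/\varepsilon^2)\cdot\operatorname{polylog}(D/\varepsilon)$ subcube queries.

Neither theorem assumes anything about $p$, or any lower bound on the probabilities of $\nu$.

| Reference $\nu$ | Best previous bound | This paper |
|---|---|---|
| uniform on $\{-1,1\}^n$ | $\widetilde O(\sqrt n/\varepsilon^2)$ [CCKLW] | $O(\sqrt n/\varepsilon^2)$ |
| uniform on $[m]^n$ | $\widetilde O(\min\{m^{21}\sqrt n,\ n\sqrt m\}/\varepsilon^2)$ [CM, BCSV] | $O(\sqrt{mn}/\varepsilon^2)$ |
| product on $\{-1,1\}^n$ | $\widetilde O(n/\varepsilon^2)$ [AFL] | $O(\sqrt n/\varepsilon^2)$ |
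| arbitrary on $\{-1,1\}^n$ | $\widetilde O(n/\varepsilon^2)$ [AFL] | $\widetilde O(\sqrt n/\varepsilon^2)$ |

In the worst case over $\nu$, the first three bounds are optimal up to a constant, and the last is optimal up to logarithms. Theorem 2 bounds only the number of queries. Its tester does exact computations with $\nu$, which may take exponential time.

### Ideas and credit

Theorem 1 follows the plan of [CCKLW]: test the mean vectors of random restrictions with a two-batch inner product. We replace their robust Pisier inequality and their recursion by a dimension-free inequality (Lemma 3). It allows an arbitrary rare event to be discarded, so only means of norm at most one need to be resolved. We analyse the mean test by anti-concentration, as Diakonikolas, Kane and Pensia [DKP] did for Gaussians.

For Theorem 2 we reveal random coordinates one at a time. As in the pinning lemma [M, RT], the correlations of $\nu$ are then small on average. The main difficulty is that $p$ may have large correlations, which hide its marginals, at times the tester does not know. We rule this out by testing, at all dyadic time scales, that a certain martingale of $\nu$ has little drift under $p$. The dyadic decomposition is that of the Rademacher–Menshov theorem.

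Both testers divide their queries among scales by Levin's work-investment method (see [G]).

We write $\lesssim$ for an inequality up to an absolute constant, and $\|\cdot\|$ for the Euclidean norm. Sections 2 and 3 are independent, and their notation is local.

## 2. Product references: proof of Theorem 1

Let $\nu=\nu_1\otimes\dots\otimes\nu_n$. For $S\subseteq[n]$, put $\bar S=[n]\setminus S$, $D_S=\sum_{i\in S}m_i$, and
$$R_S(x)=\sum_{i\in S}\frac1{\nu_i(x_i)}\in[0,\infty],\qquad 
\phi_S(x)=\left(\frac{\mathbf 1[x_i=a]-\nu_i(a)}{\sqrt{\nu_i(a)}}\right)_{i\in S,\ \nu_i(a)>0}.$$
Then $\mathbb E_\nu R_S\le D_S$, $\|\phi_S\|^2\le R_S$ and $\mathbb E_\nu\phi_S=0$. The matrix $\mathbb E_\nu\phi_S\phi_S^\top$ is an orthogonal projection of rank at most $D_S$. Hence every real function $g$ satisfies Bessel's inequality
$$\|\mathbb E_\nu[g\,\phi_S]\|^2\le\mathbb E_\nu g^2. \tag{1}$$
A *$\sigma$-random set* contains each $i\in[n]$ independently with probability $\sigma$.

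### 2.1 A restriction inequality

Fix $F:\Omega\to[0,1]$ and define
$$F_S(x)=\mathbb E_{y\sim\nu}F(x_{\bar S},y_S),\qquad H(\sigma)=\mathbb E\,F_S(x),$$
where $x\sim p$ and $S$ is an independent $\sigma$-random set. Thus $H(0)=\mathbb E_pF$ and $H(1)=\mathbb E_\nu F$.

**Lemma 3.** Let $0<c\le1/4$, let $x\sim p$, and let $C$ be an independent $c$-random set. Let $G(x,C)\in\{0,1\}$ be any function that vanishes when $R_C(x)=\infty$. Put
$$\alpha=\mathbb E\,\big\|\mathbb E[G\,\phi_C(x)\mid C,x_{\bar C}]\big\|,\qquad \beta=\mathbb E[1-G].$$
Then $|H(4c)-H(2c)|\lesssim\alpha+\beta^{3/4}$.

*Proof.* We couple $C$ with a $\sigma$-random set $S$, independently of $x$. Let the pairs $(\mathbf 1[i\in S],\mathbf 1[i\in C])$ be independent, taking the values $(1,1),(1,0),(0,1),(0,0)$ with probabilities
$$\omega,\qquad \sigma-\omega,\qquad c-\omega,\qquad 1-\sigma-c+\omega .$$
Then $\Psi(\sigma,\omega)=\mathbb E[F_S(x)G(x,C)]$ is a polynomial in $(\sigma,\omega)$. We bound two of its directional derivatives at $\omega=c$ and $\sigma\in(2c,4c)$. At such a point $C\subseteq S$ always.

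*First direction.* Differentiating the product measure gives
$$(\partial_\sigma+\partial_\omega)\Psi
=\sum_i\mathbb E\big[(F_{S\cup\{i\}}-F_{S\setminus\{i\}})\,G(x,C\cup\{i\})\big]
=\frac1c\,\mathbb E\Big[G(x,C)\sum_{i\in C}(F_S-F_{S\setminus\{i\}})\Big].$$
If $\nu_i(x_i)>0$ and $\nu_i(y_i)>0$, then $\langle\phi_{\{i\}}(x),\phi_{\{i\}}(y)\rangle=\mathbf 1[x_i=y_i]/\nu_i(x_i)-1$. So whenever $G=1$,
$$\sum_{i\in C}\big(F_{S\setminus\{i\}}(x)-F_S(x)\big)=\langle f,\phi_C(x)\rangle,\qquad f=\mathbb E_{y\sim\nu}\big[F(x_{\bar S},y_S)\phi_C(y)\big].$$
By (1), $\|f\|\le1$. Since $C\subseteq S$, the vector $f$ is determined by $(S,C,x_{\bar C})$. Conditioning on this triple gives
$$|(\partial_\sigma+\partial_\omega)\Psi(\sigma,c)|\le\alpha/c. \tag{2}$$

*Second direction.* For $r\in[0,1]$, the value $\omega=c\sigma+rc(1-\sigma)$ defines a valid coupling. Under it,
$$\psi(r):=H(\sigma)-\Psi(\sigma,\omega)=\mathbb E[F_S(x)(1-G(x,C))]\in[0,\beta].$$
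The correlation of $\mathbf 1[i\in S]$ and $\mathbf 1[i\in C]$ is $r\varrho$, where
$$\varrho^2=\frac{c(1-\sigma)}{\sigma(1-c)}\le\min\{1/2,\ 1-\sigma\}.$$
For fixed $x$, expand $S\mapsto F_S(x)$ in the orthonormal $\sigma$-biased Fourier basis, and $C\mapsto1-G(x,C)$ in the $c$-biased one. Averaging over $x$ gives $\psi(r)=\sum_kb_k(r\varrho)^k$. Parseval and Cauchy–Schwarz give $\sum_k|b_k|\le\sqrt\beta$.

Since $\varrho^2\le1/2$, both $k\varrho^k$ and $k(k-1)\varrho^k$ are at most $8\varrho$. So $|\psi'|$ and $|\psi''|$ are at most $M:=8\varrho\sqrt\beta$ on $[0,1]$. By Taylor's theorem, $|\psi'(1)|\le\beta/h+Mh/2$ for every $h\in(0,1]$. Take $h=\sqrt{\beta/M}$ if $\beta<M$, and use $|\psi'(1)|\le M$ otherwise. In both cases $|\psi'(1)|\le2\sqrt{M\beta}$. Therefore
$$|\partial_\omega\Psi(\sigma,c)|=\frac{|\psi'(1)|}{c(1-\sigma)}\le\frac{6\beta^{3/4}}{c(1-\sigma)^{3/4}}. \tag{3}$$

Together, (2) and (3) bound $|\partial_\sigma\Psi(\sigma,c)|$. Integrate over $\sigma\in(2c,4c)$, using
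$$\frac1c\int_{2c}^{4c}(1-\sigma)^{-3/4}\,d\sigma\le\int_2^4(1-y/4)^{-3/4}\,dy\le14 .$$
This gives $|\Psi(4c,c)-\Psi(2c,c)|\le2\alpha+84\beta^{3/4}$. Finally, $0\le H(\sigma)-\Psi(\sigma,c)\le\beta$. ∎

### 2.2 Testing one restriction

**Lemma 4.** There is an absolute $c_0>0$ with the following property. Let $Y$ be a random vector with $\|Y\|^2\le\tau$. Let $A,A'$ be independent, each a sum of $s$ independent copies of $Y$. Put $Z=\langle A,A'\rangle$ and $M=(\mathbb EZ^2)^{1/2}$. If $M\ge\tau$, then $\Pr[|Z|\ge M/2]\ge c_0$.

*Proof.* If $W$ is a sum of $s$ independent copies of a random vector $X$, then
$$\mathbb E\|W\|^4\lesssim(\mathbb E\|W\|^2)^2+s\,\mathbb E\|X\|^4. \tag{4}$$
For centred $X$ this follows by expanding the fourth power. The general case follows by writing $W=\mathbb EW+(W-\mathbb EW)$.

Let $\Gamma=\mathbb EAA^\top$. Then $M=\|\Gamma\|_F$ and $\Gamma\succeq s\,\mathbb EYY^\top$. With $Y'$ an independent copy of $Y$, it follows that
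$$Y^\top\Gamma Y\le\tau M,\qquad s\,\mathbb E[Y^\top\Gamma Y]\le M^2,\qquad s^2\,\mathbb E\langle Y,Y'\rangle^2\le M^2 .$$
Apply (4) first to $Z$ given $A'$. Then apply it to $\Gamma^{1/2}A'$, and to $\langle Y,A'\rangle$ given $Y$:
$$\begin{aligned}
\mathbb EZ^4&\lesssim\mathbb E\|\Gamma^{1/2}A'\|^4+s\,\mathbb E\langle Y,A'\rangle^4\\
&\lesssim M^4+s\,\mathbb E(Y^\top\Gamma Y)^2+s^2\,\mathbb E\langle Y,Y'\rangle^4\\
&\le M^4+\tau M^3+\tau^2M^2\le3M^4 .
\end{aligned}$$
The Paley–Zygmund inequality for $Z^2$ finishes the proof. ∎

Fix a constant $L\ge2$ with $16/L^2\le c_0/2$. For a set $C$ and $\eta\in(0,1]$, let
$$G_\eta(x)=\mathbf 1[R_C(x)\le LD_C/\eta].$$
Call a distribution $q$ on $\prod_{i\in C}\Sigma_i$ *$\eta$-regular* if
$$\mathbb E_q[1-G_\eta]\le\eta\qquad\text{and}\qquad\|\mathbb E_q[G_\eta\phi_C]\|^2\le\eta .$$
For $C=\emptyset$ this holds trivially.

**Lemma 5.** For $C\ne\emptyset$, there is a test that uses $O(\sqrt{D_C}/\eta)$ samples from $q$ and has error at most $0.1$. It accepts if $q=\bigotimes_{i\in C}\nu_i$, and rejects if $q$ is not $\eta$-regular.

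*Proof.* By Markov's inequality, $\mathbb E_\nu[1-G_\eta]\le\eta/L$. So $O(1/\eta)$ samples detect a violation of the first condition, with any desired constant error.

For the second condition, put $Y=G_\eta\phi_C$, $\tau=LD_C/\eta$ and $s=\lceil L\sqrt{D_C}/\eta\rceil$. Form $Z$ as in Lemma 4, and consider the event $|Z|\ge s^2\eta/2$.

If $\|\mathbb E_qY\|^2>\eta$, then $M\ge\mathbb EZ>s^2\eta\ge\tau$. So the event has probability at least $c_0$.

Under $\nu$, inequality (1) gives $\|\mathbb EY\|^2=\|\mathbb E[(1-G_\eta)\phi_C]\|^2\le\eta/L$. Also $\Gamma\preceq s\,\mathbb E\phi_C\phi_C^\top+s^2(\mathbb EY)(\mathbb EY)^\top$. Hence
$$M\le s\sqrt{D_C}+s^2\eta/L\le2s^2\eta/L ,$$
and the event has probability at most $16/L^2\le c_0/2$. A constant number of repetitions separates the two cases. ∎

### 2.3 The tester

Let $\gamma>0$ be a small absolute constant. Let $J$ be the least integer with $n2^{-J}<\varepsilon/2$. For $0\le j<J$, let $\varepsilon_j$ be the largest power of two not exceeding $\gamma\varepsilon2^{-j/8}$, and put
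$$c_j=2^{-j-2},\qquad k_j=2\log_2(1/\varepsilon_j),\qquad \eta_{j,k}=2^k\varepsilon_j^2\quad(0\le k\le k_j).$$

For each pair $(j,k)$, repeat the following $\lceil3\cdot2^{3k/4}\rceil$ times.

1. Draw a $c_j$-random set $C$. If it is empty, do nothing.
2. Otherwise draw $x\sim p$. Run the test of Lemma 5, with $\eta=\eta_{j,k}$, on the restriction $p(\cdot\mid x_{\bar C})$. Reduce its error to $10^{-3}2^{-j-2k}$ by a majority of $O(1+j+k)$ runs.

Reject if any of these majorities rejects. This uses two rounds.

**Queries.** Since $\mathbb E\sqrt{D_C}\le\sqrt{c_jD}$, the expected number of queries is at most a constant times
$$\sum_{j,k}2^{3k/4}(1+j+k)\frac{\sqrt{c_jD}}{2^k\varepsilon_j^2}
\lesssim\frac{\sqrt D}{\varepsilon^2}\sum_{j,k\ge0}(1+j+k)2^{-(j+k)/4}
\lesssim\frac{\sqrt D}{\varepsilon^2}.$$
The number of queries is determined by the sets $C$. Abort in advance if it exceeds twenty times the bound on its expectation. This gives a worst-case bound and adds at most $0.05$ to the error.

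**Completeness.** If $p=\nu$, a union bound shows that some majority rejects with probability at most $\sum_{j,k}4\cdot2^{3k/4}\cdot10^{-3}2^{-j-2k}<0.02$.

**Soundness.** Suppose that, for some $(j,k)$, the random restriction fails to be $\eta_{j,k}$-regular with probability at least $2^{-3k/4}$. Then some majority rejects with probability at least $0.999(1-e^{-3})>0.9$. It remains to show that $d_{\rm TV}(p,\nu)<\varepsilon$ when there is no such pair.

Fix $j$. For a restriction $(C,x_{\bar C})$, let $K$ be the least $k$ for which it is $\eta_{j,k}$-regular, and put $G(x,C)=G_{\eta_{j,K}}(x)$. If there is no such $k$, put $K=k_j+1$ and $G=0$. By assumption, $\Pr[K\ge k]\le2\cdot2^{-3k/4}$. So the quantities in Lemma 3 satisfy
$$\alpha\le\varepsilon_j\,\mathbb E2^{K/2}\lesssim\varepsilon_j,\qquad
\beta\le\varepsilon_j^2\,\mathbb E2^K\lesssim\varepsilon_j^2\,2^{k_j/4}=\varepsilon_j^{3/2}.$$
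Thus $|H(2^{-j})-H(2^{-j-1})|\lesssim\varepsilon_j$ for every $F:\Omega\to[0,1]$, with a constant independent of $\gamma$. For small enough $\gamma$, summing over $j$ gives $|H(1)-H(2^{-J})|\le\varepsilon/2$.

Also $|H(2^{-J})-H(0)|\le n2^{-J}<\varepsilon/2$. Hence $|\mathbb E_pF-\mathbb E_\nu F|<\varepsilon$ for every $F$. This proves Theorem 1. ∎

## 3. Arbitrary references: proof of Theorem 2

A *letter* is a pair $z=(i,a)$ with $a\in\Sigma_i$. We write $z\in x$ if $x_i=a$. There are $D$ letters, and each $x$ contains exactly $n$ of them.

### 3.1 Three lemmas

Let $p',\nu'$ be distributions on $\Omega$ with $\operatorname{supp}p'\subseteq\operatorname{supp}\nu'$. Put $u(z)=p'(z\in x)$ and $v(z)=\nu'(z\in x)$. Let $u^z$ and $v^z$ be the same vectors after conditioning on $z\in x$.

Sums range over letters with $v(z)>0$, and terms involving $u^z$ are omitted if $u(z)=0$. Write $\|g\|_v^2=\sum_zg(z)^2/v(z)$, and define
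$$\begin{gathered}
\lambda^2=\sum_zv(z)\|v^z-v\|_v^2,\qquad
\zeta^2=\sum_zu(z)\|(u^z-v^z)-(u-v)\|_v^2,\\
\Phi=\sum_{z:\,u(z)\le4v(z)}\frac{(u(z)-v(z))^2}{v(z)}+\sum_{z:\,u(z)>4v(z)}\big(2u(z)+v(z)\big).
\end{gathered}\tag{5}$$
Note that $\lambda$ is the Frobenius norm of the matrix with entries $\operatorname{Cov}_{\nu'}(\mathbf 1_{z\in x},\mathbf 1_{z'\in x})/\sqrt{v(z)v(z')}$. A term-by-term comparison gives
$$\sum_z\big(\sqrt{u(z)}-\sqrt{v(z)}\big)^2\le\Phi\le\|u-v\|_v^2. \tag{6}$$

**Lemma 6 (collision test).** There is an absolute constant $C_0$ and, given $\nu'$ and $s$, a test that uses $2s$ samples from $p'$ and has error at most $0.1$. It accepts if $p'=\nu'$, and rejects if $s\Phi>C_0(\lambda+\zeta)$.

*Proof.* Let $\hat u,\hat u'$ be the empirical versions of $u$ from two independent batches of $s$ samples. Put
$$Z=\sum_z\frac{\hat u(z)\hat u'(z)}{v(z)}-n=\sum_z\frac{(\hat u-v)(z)\,(\hat u'-v)(z)}{v(z)},$$
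and reject if $Z>4\lambda/s$. If $p'=\nu'$, then $\mathbb EZ^2=\lambda^2/s^2$, so the test rejects with probability at most $1/16$.

For general $p'$, put $h=\max\{v,u/4\}$ and $Z'=\sum_z\hat u(z)\hat u'(z)/h(z)-n$. Then $Z\ge Z'$. Since $u$ and $v$ each sum to $n$, we have $\mathbb EZ'=\sum_z(u^2/h-2u+v)=\Phi$.

Let $\Gamma$ be the covariance matrix of $(\mathbf 1_{z\in x})_z$ under $p'$. Put
$$\ell^2=\sum_{z,z'}\frac{\Gamma(z,z')^2}{h(z)h(z')},\qquad g=\frac{u-h}h .$$
Since $\hat u-u$ and $\hat u'-u$ each sum to zero,
$$Z'-\Phi=\sum_z\frac{(\hat u-u)(z)\,(\hat u'-u)(z)}{h(z)}+\langle g,\hat u-u\rangle+\langle g,\hat u'-u\rangle .$$
These three terms are uncorrelated. Also $g^\top\Gamma g\le\ell\sum_zh(z)g(z)^2\le\frac98\ell\Phi$. Hence
$$\operatorname{Var}Z'\le\frac{\ell^2}{s^2}+\frac{9\ell\Phi}{4s}.$$
By Chebyshev's inequality, it now suffices to prove $\ell\le8(\lambda+\zeta)$.

By symmetry, $\ell^2$ is at most twice the sum over pairs with $0<u(z)/v(z)\le u(z')/v(z')$. For such a pair, $\Gamma(z,z')=u(z)(u^z-u)(z')$ and
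$$\frac{u(z)^2}{h(z)h(z')}\le\frac{4u(z)}{h(z')}\le\min\left\{\frac{16v(z)}{v(z')},\ \frac{4u(z)}{v(z')}\right\}.$$
Write $u^z-u=(v^z-v)+[(u^z-v^z)-(u-v)]$. Use the first bound for the first summand and the second bound for the second. This gives $\ell^2\le2(32\lambda^2+8\zeta^2)$, as required. ∎

Let $T=2^k$. A *dyadic interval* is an interval $J=[b,b']\subseteq[0,T]$ whose length $b'-b$ lies in $\{1,2,4,\dots,T/2\}$ and divides $b$. For a vector-valued process $Y$, define
$$\mathcal E(Y)=\mathbb E\max_{1\le t\le T}\|Y_t\|^2+\mathbb E\sum_{t=1}^{T-1}\|Y_{t+1}-Y_t\|^2 .$$
The square root of $\mathcal E$ is a seminorm. For a martingale, Doob's inequality gives $\mathcal E(Y)\le5\,\mathbb E\|Y_T\|^2$.

**Lemma 7.** Let $(V_t)_{t=0}^T$ be a bounded vector-valued process adapted to $(\mathcal F_t)$. Put $Y_t=\mathbb E[V_T-V_t\mid\mathcal F_t]$. For dyadic $J=[b,b']$, put $a_J=\mathbb E[V_{b'}-V_b\mid\mathcal F_b]$. Then $\mathcal E(Y)\le6k\sum_J\mathbb E\|a_J\|^2$.

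*Proof.* For $t\ge1$, put $t_j=2^j\lceil t/2^j\rceil$, so that $t_0=t$ and $t_k=T$. Then $Y_t=\sum_{j<k}Y_t^j$, where $Y_t^j=\mathbb E[V_{t_{j+1}}-V_{t_j}\mid\mathcal F_t]$.

Consider a block of times $b-2^j<t\le b$, where $2^j$ divides $b$. If $b/2^j$ is even, then $Y^j$ vanishes on the block. If it is odd, then $Y_t^j=\mathbb E[a_J\mid\mathcal F_t]$ with $J=[b,b+2^j]$. This is a martingale that ends at $a_J$.

An odd block contributes at most $4\mathbb E\|a_J\|^2$ to the maximum term. It contributes at most $2\mathbb E\|a_J\|^2$ to the squared increments, including the jumps from and to zero. Now use $\mathcal E(Y)\le k\sum_j\mathcal E(Y^j)$. ∎

The third lemma is a standard tail bound.

**Lemma 8.** Let $c_t\in[0,M]$ be adapted, with $\mathbb E[\sum_{t'>t}c_{t'}\mid\mathcal F_t]\le M$ for all $t$. Then $\Pr[\sum_tc_t>3jM]\le2^{-j}$ for all integers $j\ge0$.

*Proof.* When the partial sum first exceeds $3jM$, it is at most $(3j+1)M$. To exceed $3(j+1)M$ it must then gain more than $2M$. This has conditional probability at most $1/2$. ∎

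### 3.2 Revealing a sample gradually

Put $\delta=\varepsilon/100$. Let $T=2^k$ be the least power of two with $T/2-1\ge n\ln(n/\delta)$. Choose $B=O((D/\varepsilon)\log(D/\varepsilon))$ with $B\ge2$ and $D(1+\ln B)\le\delta B$.

We define a process in which an observer learns about a point $x\in\Omega$. While the process is *live*, the observer holds a set $A_t\ni x$ and weights $w_t(z)\in[1,\infty]$. Initially $A_0=\Omega$ and $w_0\equiv1$. From a live state, the step $t\to t+1$ is one of the following.

- **Prune** ($t$ even). Start with $A=A_t\cap\operatorname{supp}\nu$ and $w=w_t$. Repeat the following pass until it deletes nothing or $A$ is empty:
  - replace each $w(z)$ by $\max\{w(z),\,1/\Pr_{y\sim\nu}[z\in y\mid y\in A]\}$;
  - delete from $A$ every $y$ with $\sum_{z\in y}w(z)>B$.

  If $x$ lies in the final set $A$, continue with $A_{t+1}=A$ and $w_{t+1}=w$. Otherwise the process *dies* and the observer is shown $x$.
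- **Reveal** ($t$ odd, $t\le T-3$). Choose $i\in[n]$ uniformly and independently. Show the observer $(i,x_i)$. Put $A_{t+1}=\{y\in A_t:y_i=x_i\}$ and $w_{t+1}=w_t$.
- **Finish** ($t=T-1$). Show the observer $x$.

Nothing happens after death. The purpose of pruning is to control letters of very small conditional probability.

Let $\mathcal F_t$ be the observer's history at time $t$. A *path* is a complete history; it determines $x$. Write $P$ for the law of the path when $x\sim p$, and $Q$ for its law when $x\sim\nu$. One unconditional query produces a $P$-path.

Given a live history at time $t<T$, the law of $x$ is $p(\cdot\mid A_t)$ under $P$ and $\nu(\cdot\mid A_t)$ under $Q$. Here $\nu(A_t)>0$. A dead or finished history determines the path. So $\mathbb E_Q[\,\cdot\mid\mathcal F_t]$ is defined on every history, and the tester can compute it.

Let $\mathcal T$ be the set of odd times $t\le T-3$ at which the process is live. For $t\in\mathcal T$, define $u_t,v_t,\lambda_t,\zeta_t,\Phi_t$ as in (5), with $p'=p(\cdot\mid A_t)$ and $\nu'=\nu(\cdot\mid A_t)$. Put $\lambda_t=0$ for $t\notin\mathcal T$. Extend $v_t$ to all times by $v_t(z)=Q(z\in x\mid\mathcal F_t)$.

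At every live odd time, pruning guarantees
$$A_t\subseteq\operatorname{supp}\nu,\qquad w_t(z)\ge1/v_t(z),\qquad\sum_{z\in y}w_t(z)\le B\quad\text{for all }y\in A_t. \tag{7}$$
In particular, at these times $v_t(z)$ is either $0$ or at least $1/B$.

Let $K_t\supseteq A_t$ be the subcube defined by the letters revealed so far. Let $R$ be the maximum of $\nu(K_t)/\nu(A_t)$ over live times $t<T$.

**Lemma 9.**

(a) $Q(\text{death})\le\delta$.

(b) $Q(R\ge r)\le1/r$ for all $r\ge1$.

(c) For every $t_0$, $\ \mathbb E_Q\big[\frac1n\sum_{t\ge t_0}\lambda_t^2\,\big|\,\mathcal F_{t_0}\big]\le D':=2D(1+\log_2B)$.

*Proof.* For (a) and (b), fix the sequence of random indices.

(a) Imagine telling the observer after each pruning pass whether $x$ was deleted. Then the set $A$ used in each pass, up to and including a pass that deletes $x$, describes exactly what the observer knows about $x$. Let $w^*(z)$ be the weight after the last of these passes.

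For $r>1$, stop at the first pass in which the conditional probability of $z\in x$ is at most $1/r$. This shows that $Q(z\in x,\ w^*(z)\ge r)\le1/r$. Integrating over $r$ and summing over $z$ gives
$$\mathbb E_Q\sum_{z\in x}\min\{w^*(z),B\}\le D(1+\ln B)\le\delta B .$$
On death the sum is at least $B$, so (a) follows from Markov's inequality.

(b) Consider the live histories at which the ratio first reaches $r$. A live history is determined by its time and its revealed letters. So if the subcubes of two such histories intersect, one history extends the other, and they are equal. The subcubes are therefore disjoint. The total probability of these histories is $\sum\nu(A_t)\le\sum\nu(K_t)/r\le1/r$.

(c) For $t\in\mathcal T$, the next revealed letter is $z$ with $Q$-probability $v_t(z)/n$. Hence
$$\lambda_t^2/n=\mathbb E_Q\big[\|v_{t+1}-v_t\|_{v_t}^2\mid\mathcal F_t\big].$$
Fix a letter $z$ and an integer $0\le l\le\log_2B$. Consider the times $t\in\mathcal T$, $t\ge t_0$, with $2^{-l-1}<v_t(z)\le2^{-l}$. The process $v_t(z)$ is a $Q$-martingale in $[0,1]$. So from the first such time on, its squared increments have expected sum at most $2^{-l}$. After division by $v_t(z)$, these times contribute at most $2$. Sum over $z$ and $l$. ∎

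### 3.3 A martingale that records the marginals

Let $w^\dagger$ be the weights at the last live odd time of the path. Define a vector $X$ by
$$X_{z,l}=2^{l/2}\,\mathbf 1[z\in x]\,\mathbf 1[2^l\le w^\dagger(z)],\qquad 0\le l\le\log_2B .$$
Put $X=0$ if there is no live odd time. By (7), $\|X\|^2\le2B$.

Suppose $t\in\mathcal T$ and $v_t(z)>0$, and let $l=\lfloor\log_2(1/v_t(z))\rfloor$. Weights never decrease. So by (7), on every continuation of the history,
$$X_{z,l}=2^{l/2}\,\mathbf 1[z\in x],\qquad\text{where }2^l\ge\frac1{2v_t(z)}. \tag{8}$$

Let $\eta\in(0,\delta]$ be a parameter to be fixed later. From now on, $\widetilde O$ hides a fixed power of $\log(D/\eta)$. Put $\gamma=\lceil\log_2(2(k+1)/\eta)\rceil$.

Let $V_t=\mathbb E_Q[X\mid\mathcal F_t]$. For dyadic $J=[b,b']$, put
$$c_J=\|V_{b'}-V_b\|^2+\mathbb E_Q\big[\|V_{b'}-V_b\|^2\mid\mathcal F_b\big]\le10B .$$
Let $\tau_1$ be the first time $t$ at which
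$$\frac1n\sum_{t'\le t}\lambda_{t'}^2>3\gamma D'\qquad\text{or}\qquad\sum_{J\subseteq[0,t]}c_J>30k\gamma B .$$
Here and below, a stopping time is $\infty$ if its event never occurs.

Martingale increments are orthogonal. So for intervals of one fixed length, the conditional $Q$-expectation of the sum of all future $c_J$ is at most $4B$. Apply Lemma 8 to each of the $k$ lengths with $M=10B$. Apply it also to $\lambda_t^2/n$ with $M=D'$, using Lemma 9(c). This gives
$$Q(\tau_1<\infty)\le(k+1)2^{-\gamma}\le\eta/2. \tag{9}$$

Now stop the martingale. Put
$$\widetilde V_t=V_{t\wedge\tau_1},\qquad\xi_J=\widetilde V_{b'}-\widetilde V_b,\qquad a_J=\mathbb E_P[\xi_J\mid\mathcal F_b],$$
$$\omega_J^P=\mathbb E_P[\|\xi_J\|^2\mid\mathcal F_b],\qquad\omega_J^Q=\mathbb E_Q[\|\xi_J\|^2\mid\mathcal F_b].$$
The quantity $\|\xi_J\|^2+\omega_J^Q$ is at most $c_J$ if $b'<\tau_1$, and is zero if $b\ge\tau_1$. At most $k$ intervals remain, and each contributes at most $10B$. So on every path,
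$$\sum_J\big(\|\xi_J\|^2+\omega_J^Q\big)\le W:=40k\gamma B=\widetilde O(D/\varepsilon). \tag{10}$$

For $t\in\mathcal T$, put
$$\Lambda_t=\lambda_t+\sqrt D,\qquad\theta_t=\min\Big\{1,\frac{\Phi_t}{\Lambda_t+\zeta_t}\Big\}.$$
By Cauchy–Schwarz, on every path,
$$\frac1n\sum_{t\in\mathcal T,\ t<\tau_1}\Lambda_t\le W':=\sqrt{3\gamma D'T/n}+\sqrt D\,T/n=\widetilde O(\sqrt D). \tag{11}$$

### 3.4 The tester

Let $q_t$ be the $Q$-probability, given $\mathcal F_t$, that the process dies in the step $t\to t+1$.

**Lemma 10.** There is a two-round test that makes $\widetilde O(1/\eta)$ queries and has error at most $1/3$. It accepts if $p=\nu$, and rejects if any of the following conditions fails.

- **(C1)** $\mathbb E_P\min\{1,\ \mathbf 1[\text{death}]+\sum_tq_t\}\le4\delta$.
- **(C2)** $P(\tau_1<\infty)\le\eta$.
- **(C3)** $\sum_J\mathbb E_P\|a_J\|^2\le W\eta$.
- **(C4)** $\frac1n\mathbb E_P\sum_{t\in\mathcal T,\,t<\tau_1}\Lambda_t\theta_t\le W'\eta$.

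*Proof.* Conditions (C1) and (C2) concern means of computable $[0,1]$-valued functions of a path. Under $Q$ these means are at most $2\delta$ and $\eta/2$, by Lemma 9(a) and (9). So $O(1/\eta)$ paths test both conditions with error $0.01$.

For (C3) and (C4), assume for now that we can draw independent $P$-continuations of any history we have seen.

*A sampling scheme.* Suppose each path comes with a family of local tests, indexed by $\iota$, with the following properties.

- Test $\iota$ is attached to one history along the path. With parameter $s$, it uses $O(s)$ fresh continuations of that history.
- It has a signal $\vartheta_\iota\in[0,1]$, which the tester need not know. With error at most $0.1$, it accepts if $p=\nu$ and rejects if $s\vartheta_\iota\ge C_1$. Here $C_1$ is an absolute constant.
- There are weights $\pi_\iota\ge0$, computable from the whole path, with $\sum_\iota\pi_\iota\le1$.

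We claim that $\widetilde O(1/\eta)$ paths and continuations distinguish $p=\nu$ from $\mathbb E_P\sum_\iota\pi_\iota\vartheta_\iota>\eta$, with error at most $0.02$.

A *trial* draws a path and selects test $\iota$ with probability $\pi_\iota$. Let $\vartheta$ be the selected signal, or $0$ if no test is selected. Let $y$ range over the $L=O(\log(1/\eta))$ powers of two in $[\eta/4,1]$. We have $\vartheta\le\eta/2+\sum_y2y\,\mathbf 1[\vartheta\ge y]$. So if $\mathbb E\vartheta>\eta$, some $y$ satisfies $\Pr[\vartheta\ge y]\ge\eta/(4Ly)$.

For each $y$, perform $\lceil20Ly/\eta\rceil$ trials. Run each selected test with $s=\lceil C_1/y\rceil$, taking a majority of $O(L)$ runs. Reject if any majority rejects. This costs $O(L^3/\eta)$ paths and continuations, and proves the claim.

*Condition (C3).* For $J=[b,b']$, average $\xi_J$ over $s$ continuations of the history at time $b$. Reject if the squared norm of the average exceeds $10\omega_J^Q/s$.

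The average has expected squared distance at most $\omega_J^P/s$ from $a_J$, and $a_J=0$ if $p=\nu$. By Markov's inequality, this is a local test with signal
$$\vartheta_J=\frac{\|a_J\|^2}{\omega_J^P+\omega_J^Q}\qquad(0/0=0),$$
provided $C_1>20$. Use the weights $\pi_J=(\|\xi_J\|^2+\omega_J^Q)/W$, which are valid by (10). Since $\vartheta_J$ is $\mathcal F_b$-measurable, $\mathbb E_P[\pi_J\vartheta_J]=\mathbb E_P\|a_J\|^2/W$. So the scheme tests (C3).

*Condition (C4).* For $t\in\mathcal T$ with $t<\tau_1$, use Lemma 6. It is a local test with signal $\theta_t$, provided $C_1\ge C_0$. Use the weights $\pi_t=\Lambda_t/(nW')$, which are valid by (11).

*Drawing continuations.* Let $N=\widetilde O(1/\eta)$ be the total number of continuations allotted to all trials. A continuation of a dead history needs no query. A continuation of a live history needs one sample from $p(\cdot\mid A_t)$.

To obtain it, make $\lceil R\ln(100N)\rceil$ queries to the subcube $K_t$, where $R$ is computed from the trial's path. Keep the first answer that lies in $A_t$. If there is none, reject. When $p=\nu$, this happens for some continuation with probability at most $0.01$.

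When $p=\nu$, Lemma 9(b) shows that all trials have $R\le100N$ with probability at least $0.99$. It also gives $\mathbb E_Q\min\{R,100N\}\le1+\ln(100N)$. So with probability at least $0.98$, the total number of queries is $O(N\log^2N)$. If this budget would be exceeded, reject without making the queries.

For any $p$, the retained samples have exactly the required law. So the two extra rules only add rejections to the idealised test. All conditional queries are determined by the first-round paths and the tester's coins. ∎

### 3.5 The four conditions imply closeness

Assume (C1)–(C4). We show that $d_{\rm TV}(p,\nu)<\varepsilon$ for a suitable $\eta$. All expectations below are under $P$ unless marked otherwise.

**Step 1: the two posteriors move together.** Put
$$\Delta_t=\mathbb E[X\mid\mathcal F_t]-\widetilde V_t
=\mathbb E[\widetilde V_T-\widetilde V_t\mid\mathcal F_t]+\mathbb E[X-\widetilde V_T\mid\mathcal F_t].$$
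Lemma 7 and (C3) control the first term. The second term is a martingale. Its final value $X-\widetilde V_T$ vanishes unless $\tau_1<\infty$, and has squared norm at most $8B$. By (C2), we obtain
$$\mathcal E(\Delta)\le(12kW+80B)\eta=\widetilde O(D\eta/\varepsilon).$$
Now fix $\eta=\varepsilon^2/(\sqrt D\operatorname{polylog}(D/\varepsilon))$, small enough that
$$\eta\le\delta,\qquad W'\eta\le\delta^2,\qquad2(12kW+80B)\eta\le\delta\sqrt D .$$
Then $2\mathcal E(\Delta)\le\delta\sqrt D$.

Let $t\in\mathcal T$ with $t<\tau_1$. The next revealed letter is $z$ with $P$-probability $u_t(z)/n$, and it changes $u_t-v_t$ into $u_t^z-v_t^z$. So (6) and (8) give
$$\Phi_t\le2\|\Delta_t\|^2,\qquad
\zeta_t^2/n\le2\,\mathbb E\big[\|\Delta_{t+1}-\Delta_t\|^2\mid\mathcal F_t\big]. \tag{12}$$

**Step 2: stopping.** Let $\tau_2$ be the first $t\ge1$ with $2\|\Delta_t\|^2>\sqrt D$. Let $\tau_3$ be the first $t$ with $\sum_{t'\le t}q_{t'}\ge1$. Put $\tau=\min\{\tau_1,\tau_2,\tau_3,T\}$. By (C2), Markov's inequality and (C1), respectively,
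$$P(\tau<T)\le\delta+\delta+4\delta=6\delta. \tag{13}$$

For a process $g$, write
$$\mathcal I(g)=\frac1n\,\mathbb E\sum_{t\in\mathcal T,\ t<\tau}g_t .$$
By (C4), $\mathcal I(\Lambda\theta)\le\delta^2$, and hence $\mathcal I(\theta)\le\delta^2/\sqrt D$. By (12), $\mathcal I(\zeta^2)\le\delta\sqrt D$.

At the times counted by $\mathcal I$, we have $\Phi_t\le\sqrt D\le\Lambda_t$. Therefore $\Phi_t=(\Lambda_t+\zeta_t)\theta_t$ at these times. Cauchy–Schwarz and $\theta\le\sqrt\theta$ now give
$$\mathcal I(\zeta\sqrt\theta)\le\delta^{3/2}\le\delta,\qquad\mathcal I(\Phi)\le2\delta. \tag{14}$$

**Step 3: the drift of a test function.** Fix $F:\Omega\to[0,1]$ and put
$$F_t=\mathbb E_Q[F(x)\mid\mathcal F_t],\qquad d_t=\mathbb E[F_{t+1}-F_t\mid\mathcal F_t],\qquad\mathcal D=\mathbb E\sum_{t<\tau}|d_t| .$$
We have $F_0=\mathbb E_\nu F$ and $F_T=F(x)$. So by (13),
$$|\mathbb E_pF-\mathbb E_\nu F|\le\mathcal D+6\delta. \tag{15}$$
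We bound $\mathcal D$ one kind of step at a time.

*Pruning steps.* Survival is a single outcome. So $|d_t|$ is at most $q_t$ plus the conditional $P$-probability of death in this step. By (C1) and the definition of $\tau_3$, these steps contribute at most $8\delta$.

*The finishing step.* Here $d_{T-1}=0$ unless the process is live and some coordinate is still unrevealed. This has probability at most $n(1-1/n)^{T/2-1}\le\delta$.

*Revealing steps.* Fix $t\in\mathcal T$ with $t<\tau$, and drop the subscript $t$. With $\nu'=\nu(\cdot\mid A_t)$, put
$$f(z)=\mathbb E_{\nu'}[F\mid z\in x]-\mathbb E_{\nu'}F\in[-1,1],\qquad\varphi^2=\sum_zv(z)f(z)^2 .$$
Since $\sum_zv(z)f(z)=0$, we have $nd=\sum_z(u(z)-v(z))f(z)$. Split this sum according to whether $u(z)\le4v(z)$. Cauchy–Schwarz on the first part and $|f|\le1$ on the second give
$$n|d|\le\varphi\sqrt\Phi+\Phi. \tag{16}$$

We need two bounds on $\varphi$. First, $v(z)f(z)=\operatorname{Cov}_{\nu'}(\mathbf 1_{z\in x},F)$. Since $\operatorname{Var}_{\nu'}F\le1$,
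$$\varphi^2=\operatorname{Cov}_{\nu'}\Big(\sum_{z\in x}f(z),\,F\Big)\le\Big(\operatorname{Var}_{\nu'}\sum_{z\in x}f(z)\Big)^{1/2}\le\sqrt{\lambda\varphi^2}.$$
Thus $\varphi^2\le\lambda\le\Lambda$. Also $\Phi=(\Lambda+\zeta)\theta\le(2\Lambda+\zeta^2/\Lambda)\theta$. Hence
$$\varphi\sqrt\Phi\le\varphi\sqrt{2\Lambda\theta}+\zeta\sqrt\theta. \tag{17}$$

Second, telescoping $F_t^2$ gives
$$\mathcal I\Big(\sum_zu(z)f(z)^2\Big)\le\mathbb E\sum_{t<\tau}(F_{t+1}-F_t)^2
=\mathbb EF_\tau^2-F_0^2-2\,\mathbb E\sum_{t<\tau}F_td_t\le1+2\mathcal D .$$
We have $v\le2u+2(\sqrt u-\sqrt v)^2$. So (6) and (14) give
$$\mathcal I(\varphi^2)\le2+4\mathcal D+4\delta. \tag{18}$$

Add the three kinds of step. By (14), (16), (17), (18) and Cauchy–Schwarz,
$$\begin{aligned}
\mathcal D&\le9\delta+\sqrt{2\,\mathcal I(\Lambda\theta)\,\mathcal I(\varphi^2)}+\mathcal I(\zeta\sqrt\theta)+\mathcal I(\Phi)\\
&\le12\delta+\delta\sqrt{4+8\mathcal D+8\delta}\ \le\ 15\delta+2\delta\mathcal D .
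\end{aligned}$$
Therefore $\mathcal D\le16\delta$. By (15), $|\mathbb E_pF-\mathbb E_\nu F|\le22\delta<\varepsilon$ for every $F:\Omega\to[0,1]$.

So if $d_{\rm TV}(p,\nu)\ge\varepsilon$, one of (C1)–(C4) fails, and the test of Lemma 10 rejects with probability at least $2/3$. That test makes $\widetilde O(1/\eta)=(\sqrt D/\varepsilon^2)\operatorname{polylog}(D/\varepsilon)$ queries. This proves Theorem 2. ∎
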